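\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\sat}{sat}

\title{Clique Saturation in Multipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_k^n$ be the complete $k$-partite graph with $n$ vertices in each partite set, and let $\sat(K_t,K_k^n)$ be the least number of edges in a maximal $K_t$-free spanning subgraph of $K_k^n$. Ferrara, Jacobson, Pfender and Wenger found this number for $t=3$ and $n\ge100$.

We prove that $\sat(K_t,K_k^n)=(2t-4)kn+O_t(1)$ for all $t\ge4$, $k\ge t+6$ and $n\ge2$, with an error term that depends on neither $k$ nor $n$. For even $t$ it is enough that $k\ge t+4$. Gir\~ao, Kittipassorn and Popielarz had obtained this leading term when $k=2t-3$, and for larger $k$ when $t\not\equiv1,3\pmod 6$. Our results settle the missing residue classes and disprove their conjecture for $k\le 2t-4$. We also show that the coefficient of $n$ is $(2+o(1))tk$ as $t\to\infty$, uniformly over all $k\ge t$.
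\end{abstract}

\section{Introduction}

We consider finite simple graphs. The neighborhood and degree of a vertex $v$ are $N(v)$ and $d(v)$, and $N(A)=\bigcup_{v\in A}N(v)$ for a set of vertices $A$. An \emph{$r$-clique} is a set of $r$ pairwise adjacent vertices, and $[g]=\{1,\ldots,g\}$. The partite sets of $K_k^n$ are $V_1,\ldots,V_k$. We always assume $k\ge t\ge3$ and $n\ge2$, and we write $s=t-2$.

A spanning subgraph $J$ of a graph $G$ is \emph{$F$-saturated} if $J$ contains no copy of $F$, while $J+e$ contains one for every $e\in E(G)\setminus E(J)$. The least size of such a subgraph is $\sat(F,G)$. Erd\H{o}s, Hajnal and Moon~\cite{EHM} found $\sat(K_t,K_n)$, and Bollob\'as~\cite{Bol} and Wessel~\cite{Wes} treated complete bipartite graphs in bipartite hosts. The survey~\cite{Survey} describes much of the later work. For multipartite hosts, tripartite graphs are studied in~\cite{SW} and cycles in~\cite{XHL,XHLQ}.

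The study of $\sat(K_t,K_k^n)$ began with Ferrara, Jacobson, Pfender and Wenger~\cite{FJPW}, who proved that
\[
\sat(K_3,K_k^n)=\min\{2kn+n^2-4n-1,\ 3kn-3n-6\}
\]
for $k\ge3$ and $n\ge100$. For larger $t$ they gave constructions, which they conjectured to be optimal when $k$ is large. For large $n$, the conjectured value is $(2t-3)(k-1)n-(2t-3)(t-1)$. Roberts~\cite{Rob} then showed that $\sat(K_4,K_4^n)=18n-21$ for large $n$.

The strongest general results are due to Gir\~ao, Kittipassorn and Popielarz~\cite{GKP}. Let $\alpha(k,t)$ be the least degree sum of an independent set with exactly one vertex in each partite set, taken over all $K_t$-saturated subgraphs of complete $k$-partite graphs. They proved that $\sat(K_t,K_k^n)=\alpha(k,t)n+o(n)$ and that
\begin{equation}\label{old}
(2t-4)k\le\alpha(k,t)\le
\begin{cases}
(k-1)(4t-k-6)&\text{if } t\le k\le 2t-3,\\
(k-1)(2t-3)&\text{if } k\ge 2t-3.
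\end{cases}
\end{equation}
They showed that the lower bound is attained, with error term $O(1)$, in three cases: $k=2t-3$; $k\ge2t-2$ with $t$ even; and $k\ge 2t-1$ with $t\equiv2\pmod3$. This refuted the conjecture of~\cite{FJPW} for $t\not\equiv1,3\pmod6$. They left open the case $k\ge2t-2$ with $t\equiv1,3\pmod6$, and they conjectured that the upper bound in~\eqref{old} is exact for $5\le t\le k\le2t-4$.

In this paper we determine $\sat(K_t,K_k^n)$, up to an additive constant depending only on $t$, for all $t\ge4$, $k\ge t+6$ and $n\ge 2$. The value is $(2t-4)kn+O_t(1)$. So there is no divisibility condition on $t$, and about $t$ partite sets suffice where the earlier constructions needed about $2t$. In particular, the triangle is the only clique for which the conjecture of~\cite{FJPW} holds. For the remaining values $t\le k\le t+5$ we give upper bounds that match the lower bound in~\eqref{old} asymptotically as $t\to\infty$. We do not find the additive constant, nor do we find $\alpha(k,t)$ exactly for all of these remaining values.

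\section{$K_t$-saturated subgraphs of $K_k^n$}

We start with the upper bound. As in~\cite{FJPW,GKP}, we build a small graph and join every other vertex to a part of it. A \emph{core} is a $K_t$-free subgraph $H$ of $K_k^n$, with vertex set $Y$, together with sets $S_1,\ldots,S_k\subseteq Y$ such that
\begin{enumerate}
\item[(C1)] $S_p$ is disjoint from $V_p$ and contains no $(s+1)$-clique of $H$, and
\item[(C2)] $S_p\cap S_q$ contains an $s$-clique of $H$ whenever $p\ne q$.
\end{enumerate}
A vertex $y\in Y$ is \emph{$p$-blocked} if $S_p\cup\{y\}$ contains an $(s+1)$-clique. Let $u_p$ be the number of vertices of $Y\setminus V_p$ that are not $p$-blocked.

\begin{lemma}\label{core}
Every core satisfies $\sat(K_t,K_k^n)\le\sum_{p=1}^k u_p|V_p\setminus Y|+\binom{|Y|}{2}$.
\end{lemma}

\begin{proof}
Start with $H$ and, for each $p$, join every vertex of $V_p\setminus Y$ to all of $S_p$. The vertices outside $Y$ are independent, so by (C1) this graph is $K_t$-free. Extend it to a maximal $K_t$-free subgraph of $K_k^n$. By (C2), no edge is added between two vertices outside $Y$. Nor is an edge added between $V_p\setminus Y$ and a $p$-blocked vertex. Hence each vertex of $V_p\setminus Y$ has degree at most $u_p$.
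\end{proof}

Our cores are assembled along a system of triples. Fix $g\ge4$ and let
\[
T_a=\{a-3,\,a-1,\,a\}\qquad(4\le a\le g).
\]
For $i\in[g]$, choose a pair from each triple as follows:
\[
E_i(a)=\begin{cases}
\{a-3,a-1\}&\text{if } a\le i,\\
\{a-3,a\}&\text{if } a-i\in\{1\}\cup\{2,4,6,\ldots\},\\
\{a-1,a\}&\text{if } a-i\in\{3,5,7,\ldots\}.
\end{cases}
\]
Also split the integers other than $i$ into two increasing sequences,
\begin{align*}
P_i&:\quad\ldots,\ i-6,\ i-4,\ i-2,\ i+1,\ i+4,\ i+5,\ i+8,\ i+9,\ \ldots\\
Q_i&:\quad\ldots,\ i-5,\ i-3,\ i-1,\ i+2,\ i+3,\ i+6,\ i+7,\ i+10,\ \ldots
\end{align*}
Thus $P_i$ contains $x<i$ when $x\equiv i\pmod 2$, and contains $x>i$ when $x-i\equiv0,1\pmod4$. Any three consecutive integers meet both sequences. We discard the terms outside $[g]$ and regard $P_i$ and $Q_i$ as paths.

\begin{lemma}\label{paths}
Let $i,j\in[g]$.
\begin{enumerate}
\item[(a)] The pairs $E_i(4),\ldots,E_i(g)$ list the edges of $P_i$ and $Q_i$, each once. The element of $T_a\setminus E_i(a)$ is not on the path containing $E_i(a)$.
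\item[(b)] There is an injective map $\varphi$ with $\varphi(a)\in E_i(a)\cap E_j(a)$ for $4\le a\le g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edge with larger end $x$ is $E_i(x+1)$ if $x<i$, and is $E_i(x)$ if $x>i$. Every $E_i(a)$ arises once in this way. The remaining element of $T_a$ equals $i$ when $a\in\{i,i+1,i+3\}$. In the other cases it is $a$ (for $a<i$), or $a-1$ (for even $a-i\ge2$), or $a-3$ (for odd $a-i\ge5$). In each of these cases it lies on the other path. This proves (a).

For (b), assume $i\le j$. Put $\varphi(a)=\min E_i(a)$ for $a\le j$, and $\varphi(a)=a$ for $a>j$. In the first case $\varphi(a)\in\{a-3,a-1\}=E_j(a)$, and in the second case $a$ belongs to both pairs. Distinct edges of the increasing paths $P_i$ and $Q_i$ have distinct smaller ends. Since $\varphi(a)<j$ for $a\le j$, the map is injective.
\end{proof}

To \emph{root} a path at a vertex $r$ is to let each edge choose its end farther from $r$. The chosen vertices are distinct, and $r$ is not chosen.

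The building blocks are the complements of $C_6$ and $C_9$, which are the two smallest cases of the cycle construction in~\cite{GKP}. For $\sigma\in\{2,3\}$, take a cycle of length $3\sigma$ and label its vertices with three labels repeated in cyclic order. The $\sigma$ vertices with a given label form a \emph{class}. The complement of the cycle has the following properties.
\begin{enumerate}
\item[(Z1)] Each class is a clique. The union of two classes contains no $(\sigma+1)$-clique, because it splits into $\sigma$ pairs of consecutive vertices.
\item[(Z2)] A clique has at most $\lfloor3\sigma/2\rfloor=\sigma+1$ vertices. By (Z1), a $(\sigma+1)$-clique uses all three labels.
\item[(Z3)] Each vertex $y$ lies in a $(\sigma+1)$-clique $R(y)$ in which no other vertex has the label of $y$. With $y$ at position $0$, take positions $0,2,4$ if $\sigma=2$, and $0,2,4,7$ if $\sigma=3$.
\end{enumerate}

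\begin{construction}\label{main}
Let $t\ge4$ and $n\ge3$. Let $k\ge t+4$ if $t$ is even, and $k\ge t+6$ if $t$ is odd. Put $m=\lfloor s/2\rfloor$ and $g=m+3$. For $4\le a\le g$ let $\sigma_a=2$, except that $\sigma_g=3$ when $t$ is odd. Then $\sum_a\sigma_a=s$.

Assign two partite sets to each $x\in[g]$, or three if $t$ is odd and $x\in T_g$, using no partite set twice. This takes $t+4$ partite sets if $t$ is even and $t+6$ if $t$ is odd. For each $a$, take a cycle $Z_a$ of length $3\sigma_a$ labeled with the elements of $T_a$, and let $Z_a(x)$ be its class with label $x$. Place the vertices of $Z_a(x)$ in distinct partite sets assigned to $x$. There is room, since $x$ lies in at most three triples.

Let $Y$ be the set of all $3s$ of these vertices. Two vertices of the same cycle are adjacent in $H$ when they are not consecutive. Two vertices of different cycles are adjacent in $H$ when their labels differ. If $V_p$ is assigned to $i$, set
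\[
S_p=\bigcup_{a=4}^{g}\ \bigcup_{x\in E_i(a)}Z_a(x).
\]
If $V_p$ is unassigned, use the same formula with $i=1$.
\end{construction}

One further case is needed to cover all $k\ge2t-2$ when $t\equiv1,3\pmod6$.

\begin{construction}\label{seven}
Let $t=7$, $k=12$ and $n\ge3$. Let $Y$ consist of a $9$-cycle with classes $A_1,A_2,A_3$ and a $6$-cycle with classes $B_1,B_2,B_3$, and write $A_3=\{w_1,w_2,w_3\}$. Place the twelve vertices of $Y\setminus A_3$ in distinct partite sets. Put $w_1$ and $w_2$ in the two partite sets that meet $B_3$, one in each, and put $w_3$ in a partite set that meets $B_1$.

Form $H$ from the complete graph on $Y$ by deleting the edges of both cycles, the edges between $\{w_1,w_2\}$ and $B_3$, and the edges between $w_3$ and $B_1$. If $V_p$ meets $A_h$ with $h\in\{1,2\}$, set $S_p=Y\setminus(A_h\cup B_3)$. If $V_p$ meets $B_h$, set $S_p=Y\setminus(A_3\cup B_h)$. We call these sets of the first and second kind, respectively.
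\end{construction}

\begin{lemma}\label{ub}
Constructions~\ref{main} and~\ref{seven} are cores with $|Y|=3s$ and $u_p=2s$ for all $p$.
\end{lemma}

\begin{proof}
In both constructions, vertices in the same partite set are nonadjacent, and $S_p$ is disjoint from $V_p$. Each $S_p$ consists of two classes from each cycle, so $|S_p|=2s$ and (C1) follows from (Z1). It remains to show that $H$ is $K_t$-free, that (C2) holds, and that every $y\in Y\setminus S_p$ is $p$-blocked.

Consider Construction~\ref{main}, and let $K$ be a clique of $H$. Let $\lambda$ be the number of cycles $Z_a$ containing $\sigma_a+1$ vertices of $K$, and let $\mu$ be the number of cycles that $K$ misses. The sets of labels that $K$ uses on different cycles are disjoint, so (Z2) gives
\[
3\lambda+(m-\lambda-\mu)\le m+3,\qquad\text{that is,}\qquad 2\lambda\le\mu+3.
\]
Therefore $|K|\le s+\lambda-2\mu\le s+\frac32$, and $H$ is $K_t$-free.

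Suppose that $S_p$ and $S_q$ are defined from $i$ and $j$, possibly with $i=j$. With $\varphi$ as in Lemma~\ref{paths}(b), the set $\bigcup_aZ_a(\varphi(a))$ is an $s$-clique in $S_p\cap S_q$. This is (C2).

Now let $y\in Z_a\setminus S_p$, so that $R(y)\subseteq S_p\cup\{y\}$. Deleting the edge $E_i(a)$ from $P_i\cup Q_i$ leaves three paths. By Lemma~\ref{paths}(a), each contains at most one element of $T_a$. Root each path at that element, or anywhere if it has none. The edges $E_i(b)$ with $b\ne a$ then choose distinct vertices $\psi(b)\notin T_a$. Hence
\[
R(y)\cup\bigcup_{b\ne a}Z_b(\psi(b))
\]
is an $(s+1)$-clique in $S_p\cup\{y\}$, and $y$ is $p$-blocked.

Next consider Construction~\ref{seven}. By (Z2), a $7$-clique would meet all of $A_3$, $B_1$ and $B_3$, which is impossible. Two sets of the first kind both contain the $5$-clique $A_3\cup B_2$. Any other two of the sets $S_p$ both contain a $5$-clique $A_h\cup B_{h'}$ with $h\in\{1,2\}$. So (C2) holds.

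Let $y\in Y\setminus S_p$. If $y$ is on the $6$-cycle, add to $R(y)$ one of $A_1,A_2$ that lies in $S_p$. If $y$ is on the $9$-cycle and $S_p$ is of the first kind, add $B_2$ to $R(y)$. Otherwise $y$ is the only vertex of $A_3$ in $R(y)$. It has non-neighbors in only one class $B_h$, so we add a different class $B_{h'}\subseteq S_p$. In each case we obtain a $6$-clique in $S_p\cup\{y\}$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm}
For each $t\ge4$ there is a constant $C_t$ with the following property. Suppose that $k\ge t+6$, or that $t$ is even and $k\ge t+4$, or that $(t,k)=(7,12)$. Then for every $n\ge2$,
\[
(2t-4)kn-C_t\ \le\ \sat(K_t,K_k^n)\ \le\ (2t-4)kn-3\binom{t-1}{2}.
\]
In particular, $\alpha(k,t)=(2t-4)k$.
\end{theorem}

The lower bound rests on two lemmas. The first bounds the minimum degree. Like the lower bound in~\eqref{old}, it comes from Hajnal's lemma~\cite{Haj}: if a graph has clique number $s$, and $U$ and $W$ are the union and the intersection of its $s$-cliques, then $|U|+|W|\ge2s$.

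\begin{lemma}\label{deg}
Every vertex of a $K_t$-saturated subgraph $G$ of $K_k^n$ has degree at least $2s$.
\end{lemma}

\begin{proof}
If $v$ is adjacent to every vertex outside its partite set, then $d(v)=(k-1)n\ge2s$. Otherwise $G[N(v)]$ has clique number exactly $s$. Let $U$ and $W$ be the union and intersection of its $s$-cliques.

For each $w\in W$ choose another vertex $w'$ in the partite set of $w$. Since $w'$ is not adjacent to $w$, we have $w'\notin U$. Also $w'\in N(v)$, for otherwise $N(v)\cap N(w')$ would contain an $s$-clique, and this clique would avoid $w$. The vertices $w'$ are distinct because $W$ is a clique. Thus $d(v)\ge|U|+|W|\ge2s$.
\end{proof}

The second lemma converts degrees into edges. It gives a multipartite form of Day's theorem~\cite{Day} that an $N$-vertex $K_t$-saturated graph with minimum degree $d$ has at least $dN-O_d(1)$ edges; see also~\cite{Cal}. Sunflowers were used for a similar purpose in~\cite{AEHK}. Recall the theorem of Erd\H{o}s and Rado~\cite{ER}: among more than $D!\,r^D$ distinct sets of size at most $D$, there are $r+1$ whose pairwise intersections are all equal.

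\begin{lemma}\label{count}
Let $D\ge1$ and $M=D\cdot D!\,(2D+1)^D$. Every $K_t$-saturated subgraph $G$ of $K_k^n$ has an independent set $L$ such that at most $2M$ vertices of $G-L$ have degree less than $D$ in $G-L$. Consequently
\begin{equation}\label{edges}
|E(G)|\ge\sum_{x\in L}d(x)+\frac D2\,(kn-|L|-2M).
\end{equation}
\end{lemma}

\begin{proof}
We first prove the following.

\begin{claim}\label{cl}
If every vertex of $A$ has degree less than $D$, then at most $M$ vertices of $N(A)$ have fewer than $D$ neighbors in $N(A)$.
\end{claim}

Let $B$ be the set of such vertices of $N(A)$, and suppose $|B|>M$. Repeatedly choose $y_i\in B$ outside $N(x_1)\cup\cdots\cup N(x_{i-1})$, and then a neighbor $x_i\in A$ of $y_i$. This continues for at least $|B|/D$ steps, and the sets $N(x_i)$ are distinct. Hence $2D+2$ of them have the same pairwise intersection $X$. Discard the earliest of these. We are left with a set $I$ of $2D+1$ indices such that $y_i\in N(x_i)\setminus X$ for all $i\in I$.

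There is an index $j\in I$ such that, for at least $D$ indices $i\in I\setminus\{j\}$, the vertices $x_i$ and $y_j$ lie in different partite sets. Indeed, if some partite set contains $D+1$ of the vertices $x_i$ with $i\in I$, let $x_j$ be one of them. If not, any $j\in I$ will do.

For each such $i$, the vertices $x_i$ and $y_j$ are nonadjacent, since $y_j\in N(x_j)\setminus X$. So they have an $s$-clique of common neighbors. This clique is not contained in $X$, as it would then form a $K_t$ with $x_j$ and $y_j$. Thus $y_j$ has a neighbor in $N(x_i)\setminus X$. These sets are pairwise disjoint, so $y_j$ has at least $D$ neighbors in $N(A)$. This contradiction proves the claim.

Now let $A$ be the set of all vertices of degree less than $D$, and let $L=A\setminus N(A)$. Then $L$ is independent. Suppose that $v\notin L$ has fewer than $D$ neighbors outside $L$. If $v\in N(L)$, then $v$ is among the at most $M$ vertices given by Claim~\ref{cl} for $L$. If $v\notin N(L)$, then $v\in A\setminus L\subseteq N(A)$, so $v$ is among the at most $M$ vertices given by Claim~\ref{cl} for $A$. Counting the edges that meet $L$ and the edges of $G-L$ separately gives~\eqref{edges}.
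\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Lemma~\ref{deg} and~\eqref{edges} with $D=4s$ show that every $K_t$-saturated subgraph has at least $2skn-4sM$ edges. Here $M$ depends only on $t$.

For $n\ge3$, Lemmas~\ref{core} and~\ref{ub} give
\[
\sat(K_t,K_k^n)\le2s(kn-3s)+\binom{3s}{2}=2skn-3\binom{s+1}{2}.
\]
For $n=2$, take the complete $(s+1)$-partite graph with parts $V_1,\ldots,V_s$ and $V_{s+1}\cup\cdots\cup V_k$. It is $K_t$-saturated and has $2skn-4\binom{s+1}{2}$ edges.
\end{proof}

Theorem~\ref{thm} and the cases settled in~\cite{GKP} together give $\alpha(k,t)=(2t-4)k$ for all $t\ge4$ and $k\ge2t-3$, with the single possible exception $(t,k)=(5,8)$. The upper bound in~\eqref{old} exceeds $(2t-4)k$ whenever $t\le k\le2t-4$. So the conjecture of~\cite{GKP} fails at every such pair covered by Theorem~\ref{thm}. The first is $(t,k)=(8,12)$, where the value is $144$ rather than $154$.

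\section{$K_t$-saturated subgraphs for $t\le k\le t+5$}

We give two more cores, for use when there are too few partite sets for Construction~\ref{main}. In this section $t\ge5$ and $n$ is large enough to hold the vertices described. The first core uses the same triples, with single vertices in place of classes.

\begin{construction}\label{flags}
Let $k\ge t+1$ and $g=t+1$, so that there are $s$ triples $T_a$. The set $Y$ contains a vertex $(a,x)\in V_x$ for each $a$ and each $x\in T_a$. It also contains nine \emph{flags} $f_{uv}\in V_u$, where $u\in\{1,2,3\}$ and $v\in\{g-2,g-1,g\}$. In $H$, join $(a,x)$ to $(b,x')$ when $a\ne b$ and $x\ne x'$, and join $f_{uv}$ to $(a,x)$ when $x\notin\{u,v\}$.

For $i\in[g]$, each of $P_i$ and $Q_i$ runs from some $u\in\{1,2,3\}$ to some $v\in\{g-2,g-1,g\}$, and we call $f_{uv}$ its flag. Let $S_i$ consist of these two flags and all $(a,x)$ with $x\in E_i(a)$. For $p>g$ let $S_p=S_1$.
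\end{construction}

\begin{construction}\label{grid}
Let $k=t$, $\ell=\lceil\sqrt{3t}\,\rceil$ and $m=\lceil(t-4)/\ell\rceil$. Call $V_1,\ldots,V_4$ \emph{hubs}. Arrange the other partite sets in $m$ rows, where row $p$ has length $\ell_p\in[\ell]$. In the $q$th set of row $p$ take two vertices $(p,q,0)$ and $(p,q,1)$, whose last coordinate is their \emph{bit}. The vertices taken from the hubs form nine disjoint \emph{families}:
\begin{enumerate}
\item[(i)] for each of the six pairs of hubs, a family with one vertex in each hub of the pair;
\item[(ii)] for $\{h,h'\}=\{1,2\}$ and for $\{h,h'\}=\{3,4\}$, a family with vertices $x_h^p\in V_h$ and $x_{h'}^p\in V_{h'}$ for $p\in[m]$, and one \emph{spare} vertex in each of the other two hubs;
\item[(iii)] a family with vertices $y_1^p\in V_1$ and $y_2^p\in V_2$ for $p\in[m]$, and $z_3^q\in V_3$ and $z_4^q\in V_4$ for $q\in[\ell-1]$.
\end{enumerate}
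Let $Y$ be the set of all these vertices. Form $H$ from the subgraph of $K_k^n$ induced by $Y$ by deleting the following edges, wherever they exist:
\begin{itemize}
\item edges between different families;
\item edges between vertices with different bits in consecutive sets of a row;
\item the edges $x_h^px_{h'}^p$, and the edges from each $x_h^p$ to $(p,1,1)$ and $(p,\ell_p,0)$;
\item the edges from each $y_h^p$ to $(p,1,1)$ and $(p,\ell_p,1)$;
\item the edges from each $z_h^q$ to $(p,q,0)$ and $(p,q+1,0)$, for all $p$;
\item the edges $y_h^pz_{h'}^q$ with $q\ge\ell_p$.
\end{itemize}
Let $S_i=Y\setminus V_i$.
\end{construction}

\begin{theorem}\label{small}
Let $k\ge t\ge5$.
\begin{enumerate}
\item $\sat(K_t,K_k^n)=\alpha(k,t)n+O_{k,t}(1)$.
\item If $k\ge t+1$, then $\alpha(k,t)\le(2t+1)k$.
\item $\alpha(t,t)\le(t-1)(2t+7\sqrt t+14)$.
\end{enumerate}
Hence, by the lower bound in~\eqref{old}, $\alpha(k,t)=(2+o(1))tk$ as $t\to\infty$, uniformly over $k\ge t$.
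\end{theorem}

\begin{proof}
Write $\alpha=\alpha(k,t)$. It is shown in~\cite{GKP} that $\sat(K_t,K_k^n)\le\alpha n+\alpha^2$ for $n>\alpha$. For the reverse bound, apply Lemma~\ref{count} with $D=2\alpha$ to a $K_t$-saturated subgraph $G$. Let $d_i$ be the minimum of $\alpha$ and the degrees of the vertices in $L\cap V_i$. Then $\sum_i d_i\ge\alpha$. This is clear if some $d_i=\alpha$, and otherwise it follows from the definition of $\alpha$ because $L$ is independent. Now~\eqref{edges} gives $|E(G)|\ge n\sum_id_i-2\alpha M\ge\alpha n-2\alpha M$. This proves part~1. By Lemma~\ref{core}, it follows that $\alpha\le\sum_pu_p$ for every core.

For part~2 we use Construction~\ref{flags}. A clique contains at most one flag and at most one vertex $(a,x)$ for each $a$, so $H$ is $K_t$-free. Let $i\in[g]$. An $(s+1)$-clique in $S_i$ would contain the flag of $P_i$ or $Q_i$. It would then assign distinct interior vertices of that path to all of its edges, which is impossible. Since $i$ is on neither path, (C1) holds. Lemma~\ref{paths}(b) gives (C2).

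Let $y=(a,z)$ with $z\notin E_i(a)$, and let $f_{uv}$ be the flag of the path containing $E_i(a)$. Delete this edge and root the two pieces at $u$ and $v$. Root the other path at $z$, or anywhere if $z=i$. The edges $E_i(b)$ with $b\ne a$ choose distinct vertices $\psi(b)\notin\{u,v,z\}$. The vertices $(b,\psi(b))$ form an $(s+1)$-clique with $y$ and $f_{uv}$, so $y$ is $i$-blocked.

Next let $f_{uv}$ be any flag for which $u$ and $v$ are not on the same path. We can root $P_i$ and $Q_i$ so that neither $u$ nor $v$ is chosen, so $f_{uv}$ is $i$-blocked. Three consecutive integers meet both paths, so at most $2\cdot2+1\cdot1=5$ flags remain. The sets $S_p$ with $p>g$ behave like $S_1$. Hence $u_p\le2s+5=2t+1$ for every $p$.

For part~3 we use Construction~\ref{grid}. We first show that every clique $K$ misses at least two partite sets. Suppose not. Then $K$ meets at least three hubs, and its vertices there lie in a single family, of type (ii) or (iii). Observe that the bit used by $K$ is constant along any stretch of a row in which $K$ misses no set.

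In type (ii), a vertex $x_h^p\in K$ allows only bit $0$ at the start of row $p$ and only bit $1$ at its end. So $K$ misses a set in row $p$. Each of $V_h$ and $V_{h'}$ is therefore either missed or responsible for a missed set in some row. If both are met, these rows differ. So $K$ misses two sets, a contradiction.

In type (iii), $K$ contains some $y_h^p$ and some $z_{h'}^q$, with $q<\ell_p$. In row $p$, these allow only bit $0$ at the two ends and only bit $1$ at positions $q$ and $q+1$. So $K$ misses one of the first $q$ sets of the row and one of the others, again a contradiction. Thus $H$ has no $(s+1)$-clique, and (C1) holds.

For (C2), we find a clique that misses exactly two prescribed partite sets.
\begin{itemize}
\item For two hubs, take the family of type (i) on the other two hubs, and use bit $0$ throughout.
\item For a hub $V_h$ and a set in row $p$, take $x_{h'}^p$ and the two spare vertices of its family, where $\{h,h'\}$ is $\{1,2\}$ or $\{3,4\}$. Use bit $1$ after the missed set in row $p$, and bit $0$ elsewhere.
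\item For sets in different rows $p$ and $p'$, take $x_1^p$, $x_2^{p'}$ and the two spare vertices of their family. Use bit $1$ after the missed set in each of these rows, and bit $0$ elsewhere.
\item For the sets in positions $q<q'$ of row $p$, take $y_1^p,y_2^p,z_3^q,z_4^q$. Use bit $0$ before $q$ and after $q'$ in row $p$, and bit $1$ elsewhere.
\end{itemize}
Finally, $\sum_pu_p\le(t-1)|Y|$, and
\[
|Y|=2t+6m+2\ell+6\le2t+4\sqrt{3t}+14\le 2t+7\sqrt t+14.\qedhere
\]
\end{proof}

Construction~\ref{grid} also disproves a second conjecture from~\cite{GKP} for large $t$. That conjecture implies that a $K_{t-1}$-free $t$-partite graph needs $3t-6$ vertices if it is to contain a $K_{t-2}$ after the deletion of any two partite sets. Our graph has $2t+O(\sqrt t)$ vertices.

Some condition on $k$ is necessary in Theorem~\ref{thm}, since $\alpha(t,t)>(2t-4)t$ for all $t\ge4$ by~\cite{GKP}. We do not know the least number of additional partite sets that suffices.

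\begin{question}
Is $\alpha(k,t)=(2t-4)k$ for all $k\ge t+1$ when $t$ is sufficiently large?
\end{question}

\end{document}
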